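\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\allzero}{\mathbf{0}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\av}{av}

\title{The number of extremal doubly even\\ self-dual codes of length 64}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of inequivalent binary extremal doubly even self-dual codes
of length $64$ is shown to lie between $10^{49}$ and $2\cdot10^{50}$.
More than $10^{49}$ of these codes have a trivial automorphism group.
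\end{abstract}

\section{Introduction}

Self-dual codes of small length can be listed one by one, with a mass
formula certifying that the list is complete (see \cite{RS}). At larger
lengths such lists cannot be made, but one can still ask how many codes
attain the largest possible minimum weight.

Codes are binary and linear unless stated otherwise. A code $C$ is
\emph{self-dual} if it equals its dual $C^\perp$ under the standard inner
product, and \emph{doubly even} if the weight $\wt(x)$ of each codeword
$x$ is a multiple of four. The length $n$ of a doubly even self-dual code
is a multiple of eight, and its minimum weight is at most
$4\lfloor n/24\rfloor+4$ \cite{MS}. In case of equality the code is
\emph{extremal}. Codes in the same orbit under coordinate permutations
are \emph{equivalent}, and the stabilizer of $C$ is its
\emph{automorphism group} $\Aut(C)$.

Doubly even self-dual codes are classified up to length $40$. For that
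length, Betsumiya, Harada and Munemasa \cite{BHM} found $94343$ classes,
including $16470$ extremal ones. The mass $\sum1/\#\Aut(C)$ of the
extremal classes had been computed by King \cite{King}. The extremal code
of length $48$ is unique \cite{HLTP}. For greater lengths, the known lower
bounds come from explicit constructions. They give $9776$ extremal codes
of length $56$ \cite{IS}. For length $64$, $3270$ codes are recorded in
\cite{RS}, and the largest lists known to us, obtained by prescribing an
automorphism, contain some millions of codes (see \cite{YA}). Here we
determine the number for length $64$ up to a factor of $20$.

\begin{theorem}\label{thm:main}
The number $N_{12}(64)$ of inequivalent extremal doubly even self-dual
codes of length $64$ satisfies
\[
10^{49}<N_{12}(64)<2\cdot10^{50}.
\]
More than $10^{49}$ of these codes have a trivial automorphism group.
\end{theorem}

Table~\ref{Tab:N} places this next to the earlier counts. The theorem
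does not give an exact count, and our method does not apply to length
$56$ (see Section~\ref{Sec:other}).

\begin{table}[th]
\caption{Inequivalent extremal doubly even self-dual codes}
\label{Tab:N}
\begin{center}
{\small
\begin{tabular}{c|c|c|c|c|c|c}
\hline
Length & 24 & 32 & 40 & 48 & 56 & 64\\
\hline
Number & 1 & 5 & 16470 & 1 & $\ge9776$ &
between $10^{49}$ and $2\cdot10^{50}$\\
\hline
\end{tabular}}
\end{center}
\end{table}

A doubly even self-dual code of length $64$ has on average more than four
codewords of weight $8$, so the averaging argument of \cite{MST} yields no
extremal code. We instead count pairs of neighbors in the sense of Kneser
\cite{Kneser} in two ways. The resulting identity involves an arbitrary
function, which we choose as in the Stein--Chen method for Poisson
approximation \cite{Chen}. No computer search is made, and the numerical
estimates can be checked with a calculator.

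\section{Counting method}

In this section we estimate the proportion of extremal codes in the set
$\cC$ of all doubly even self-dual codes of length $64$. The symbols $\PP$
and $\EE$ refer to a uniformly random $C\in\cC$, and we put
$P=\PP(C\text{ is extremal})$.

\subsection{Preliminaries}

We identify a vector with its support, and write $\allone$ for the all-one
vector. Let $D\subset\FF_2^{64}$ be a doubly even code of dimension $r+1$
containing $\allone$. By \cite{MST}, the number of members of $\cC$
containing $D$ is
\begin{equation}\label{eq:mass}
\prod_{i=0}^{30-r}(2^i+1).
\end{equation}
In particular $\#\cC/64!=3.580\ldots\times10^{51}$. Also, if
$v\in D^\perp\setminus D$ has weight divisible by four, then
\begin{equation}\label{eq:cond}
\PP(v\in C\mid D\subset C)=1/(2^{30-r}+1).
\end{equation}

Vectors of weight $4$ and $8$ are called \emph{tetrads} and \emph{octads}.
Let $O(C)$ be the set of octads in $C$, and let $X=\#O(C)$. Thus $C$ is
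extremal if and only if it has no tetrad and $X=0$.

For a vector $f$ of weight $j$, let $\kappa(f)=\kappa_j$ be the average of
$(-1)^{f\cdot v}$ over all $\binom{64}8$ octads $v$. These are normalized
values of a Krawtchouk polynomial. They satisfy $\kappa_0=1$,
$\kappa_{64-j}=\kappa_j$ and
$(64-j)\kappa_{j+1}=48\kappa_j-j\kappa_{j-1}$, which gives
\begin{gather*}
\kappa_4=0.29208\ldots,\quad \kappa_8=0.0642908\ldots,\quad
\kappa_{12}=0.0082926\ldots,\\
|\kappa_j|<5.6\cdot10^{-5}\quad(j=16,20,\ldots,48).
\end{gather*}
We put
\begin{gather*}
\mu=2^{-30}\tbinom{64}{8}=4.122187\ldots,\qquad
\beta=\mu\kappa_8=0.265019\ldots,\\
\Lambda=(1+\beta)^{1/\kappa_8}=38.73\ldots.
\end{gather*}
The number of octads in $D^\perp$ is
$\binom{64}{8}2^{-r-1}\sum_{f\in D}\kappa(f)$. Hence (\ref{eq:cond})
implies
\begin{equation}\label{eq:ext}
\EE\bigl(\#(O(C)\setminus D)\bigm| D\subset C\bigr)
\le\mu\sum_{f\in D/\langle\allone\rangle}\kappa(f).
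\end{equation}

Let $\sigma(S)$ denote the sum of a set $S$ of vectors. A subset $Z$ of
$O(C)$ is a \emph{cycle} if $\sigma(Z)\in\{\allzero,\allone\}$. Cycles are
closed under the symmetric difference $\triangle$, and there are none of
size $1$ or $2$. A \emph{circuit} is a minimal nonempty cycle, and a
\emph{triangle} is a cycle of size $3$. Two octads of $C$ that meet in
$4$ points lie in a triangle, and two that meet in $6$ points sum to a
tetrad. A set of octads is \emph{thin} if any two of its members meet in
$0$ or $2$ points.

\subsection{An identity from neighbors}

Let $\varphi$ be one of the $2^{31}$ linear forms on $C$ that vanish at
$\allone$. Let $a(\varphi)$ and $b(\varphi)$ be the numbers of octads of
$C$ at which $\varphi$ is $0$ and $1$, respectively. For any octad
$v\in\FF_2^{64}$, let $a(v)$ be the number of octads of $C$ orthogonal to
$v$. We write $\av_\varphi$ and $\av_v$ for the averages over all such
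$\varphi$ and $v$.

\begin{lemma}\label{lem:id}
For any real function $G$ on the nonnegative integers,
\[
\Psi(C)=2\av_\varphi b(\varphi)G(a(\varphi))-\mu\av_vG(a(v))+2^{-30}XG(X)
\]
satisfies $\EE\Psi=0$.
\end{lemma}

\begin{proof}
Fix an octad $v$. If $v\notin C$, then $H=C\cap v^\perp$ has dimension
$31$, and $C'=\langle H,v\rangle\in\cC$. By (\ref{eq:mass}), a doubly even
code of dimension $31$ containing $\allone$ lies in exactly two members of
$\cC$. So the relation $C\cap v^\perp=\ker\varphi$ is a bijection between
the codes $C$ with $v\notin C$ and the pairs $(C',\varphi)$ with $v\in C'$
and $\varphi(v)=1$. Summing $G(\#O(H))$ over both sides and over $v$ gives
\[
\sum_{C}\sum_{v\notin C}G(a(v))
=\sum_{C'}\sum_\varphi b(\varphi)G(a(\varphi)).
\]
As $a(v)=X$ for $v\in O(C)$, division by $2^{30}\#\cC$ proves the lemma.
\end{proof}

For $0\le z\le1$ we always write $t=1-z$. From now on we take
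\[
G(a)=\int_0^1(z-t)^ah(z)\,dz,\qquad h(z)=(1+\beta t)^{1/\kappa_8-1}.
\]
The function $W=(1+\beta t)h$ satisfies $W'=-\mu h$, $W(0)=\Lambda$ and
$W(1)=1$. Hence $G(0)=(\Lambda-1)/\mu<9.154$.

Define $R(C)=\Psi(C)-1+\Lambda$ if $C$ is extremal, and $R(C)=\Psi(C)-1$
otherwise. Then Lemma~\ref{lem:id} says that
\begin{equation}\label{eq:main}
\Lambda P=1+\EE R.
\end{equation}
Our task is to bound $\EE R$.

\begin{lemma}\label{lem:G}
We have $0\le G(a)\le18.31/(a+2)$ for even $a$, and
$-14.81/(a+2)\le G(a)\le0$ for odd $a$.
\end{lemma}

\begin{proof}
Put $h_\pm(u)=h(\frac{1-u}2)\pm h(\frac{1+u}2)$. Then
$G(a)=\pm\frac12\int_0^1u^ah_\pm(u)\,du$, where the sign is that of
$(-1)^a$. Both $h$ and $h''$ are positive and decreasing, so $h_\pm$ are
nonnegative and convex on $[0,1]$. From $h(0)<30.62$, $h(1/2)<6.12$ and
$h(1)=1$ we get $h_-(u)\le29.62u$ and $h_+(u)\le12.24+19.38u$. Integration
gives the claim for $a\ge1$, and $G(0)$ was bounded above.
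\end{proof}

For $S\subset O(C)$ let $m(S)=(-t)^{\#S}z^{X-\#S}$, so that
$\sum_S|m(S)|=1$. We have
$(z-t)^{a(\varphi)}=\prod_{u\in O(C)}(z-t(-1)^{\varphi(u)})$. Replacing
one factor by $1-(-1)^{\varphi(u)}$ and summing over $u$ produces
$2b(\varphi)(z-t)^{a(\varphi)}$. Expanding the products, we obtain
\begin{align}
\av_\varphi(z-t)^{a(\varphi)}&=\sum_Zm(Z),\qquad
\av_v(z-t)^{a(v)}=\sum_Sm(S)\kappa(\sigma(S)),\label{eq:F1}\\
2\av_\varphi b(\varphi)(z-t)^{a(\varphi)}
&=\sum_Z(-1)^s\bigl(st^{s-1}z^k+kt^sz^{k-1}\bigr).\label{eq:F2}
\end{align}
Here $S$ runs over all subsets of $O(C)$, and $Z$ runs over all cycles,
with $s=\#Z$ and $k=X-s$.

The first estimate of $R$ is rough, but needs no information on the cycles.

\begin{lemma}\label{lem:rough}
If $C$ is not extremal, then $-57<R(C)<65$. If in addition $C$ has no
tetrad, then $-48<R(C)<57$.
\end{lemma}

\begin{proof}
By (\ref{eq:F1}), $\Psi(C)$ differs from $\av_\varphi(2b-\mu)G(a)$ by at
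most
\[
\mu\kappa_4G(0)+2^{-30}X|G(X)|<11.03.
\]
If $C$ has no tetrad, then $\kappa_4$ can be replaced by $\kappa_8$ and
$11.03$ by $2.43$. Put $x=a(\varphi)+2$. By Lemma~\ref{lem:G},
\[
-29.62\,\frac{b+2.6}{x}\le(2b-\mu)G(a)\le36.62\,\frac{b+2.6}{x}.
\]
The values $\varphi(u)$, $u\in O(C)$, are uniform and pairwise
independent. So $x$ has mean $\nu=X/2+2$ and variance $(\nu-2)/2$. Since
$x\ge2$,
\[
\frac1x\le\frac1\nu-\frac{x-\nu}{\nu^2}+\frac{(x-\nu)^2}{2\nu^2},
\qquad\text{and hence}\qquad
\av_\varphi\frac1x\le\frac{5\nu-2}{4\nu^2}.
\]
As $b+2.6=2\nu+0.6-x$, this gives $\av_\varphi(b+2.6)/x<3/2$. The bounds
follow from $R(C)=\Psi(C)-1$.
\end{proof}

For $s\ge3$ and $k\ge0$ define, with the Kronecker delta,
\[
J(s,k)=s(2+\beta)\int_0^1t^{s-1}z^kh(z)\,dz-\Lambda\delta_{k,0}.
\]

\begin{lemma}\label{lem:fine}
If $C$ has no tetrad, then
\[
\Bigl|R(C)-\sum_{Z\ne\emptyset}(-1)^{\#Z}J(\#Z,X-\#Z)\Bigr|<0.24,
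\]
where the sum is over the nonempty cycles of $C$.
\end{lemma}

\begin{proof}
The sets $S$ with $\wt(\sigma(S))\in\{8,56\}$ are the sets
$Z\triangle\{u\}$ with $Z$ a cycle and $u\in O(C)$, and $S$ determines
$(Z,u)$. Group them with the cycle $Z$. By (\ref{eq:F1}) and
(\ref{eq:F2}), the group of $Z$ contributes to $\Psi(C)$ the amount
\[
(-1)^s\int_0^1\Bigl(st^{s-1}z^k(1+\beta z)
+t^s\bigl(kz^{k-1}(1+\beta t)-\mu z^k\bigr)\Bigr)h(z)\,dz.
\]
The second part of the integrand is $t^s(z^kW)'$. For $Z=\emptyset$ the
contribution is therefore $1-\Lambda\delta_{X,0}$. For $Z\ne\emptyset$,
integration by parts shows that it is $(-1)^sJ(s,k)$.

The remaining sets $S$ occur only if $X\ge2$, and they satisfy
$-5.6\cdot10^{-5}<\kappa(\sigma(S))\le\kappa_{12}$. The sums of $|m(S)|$
over all sets of even size and over all sets of odd size are
$(1\pm(z-t)^X)/2$. So the remaining sets contribute in absolute value at
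most
\[
\mu\kappa_{12}\frac{G(0)+|G(X)|}2+5.6\cdot10^{-5}\mu G(0)<0.238
\]
by Lemma~\ref{lem:G}. Finally, $2^{-30}X|G(X)|<10^{-7}$.
\end{proof}

\begin{lemma}\label{lem:J}
\begin{itemize}
\item[\rm(1)] We have $|J(3,k)|<6.2$ for all $k$, and
$|J(3,k)|<25.1/(k^3-k)$ for $k\ge2$.
\item[\rm(2)] If $s\ge12$, then $J(s,k)>0$ for all $k$, and $J(s,k)<5.4$
for $k\ge1$. Moreover $J(12,0)<17.7$, $J(13,0)<18.4$ and $J(14,0)<19.1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $h(z)/h(0)=(1-\frac{\beta}{1+\beta}z)^{1/\kappa_8-1}$ and
$\frac{\beta}{1+\beta}(1/\kappa_8-1)=3.049\ldots$. Hence
\[
69.34\,t^{3.05}\le(2+\beta)h(z)\le69.35\,e^{-3z}.
\]
Since $e^{-3z}\ge t^3$, we have
\[
s\int_0^1t^{s-1}e^{-3z}dz=1-3\int_0^1t^se^{-3z}dz\le\frac{s+1}{s+4}.
\]
Therefore
\[
\frac{69.34\,s}{s+3.05}-\Lambda\le J(s,0)\le\frac{69.35(s+1)}{s+4}-\Lambda,
\]
which proves the claims for $k=0$. For $k\ge1$ we have
$0<J(s,k)\le69.35/(s+1)$, which completes (2). To finish (1), use
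$\int_0^1t^2ze^{-3z}dz=(1-4e^{-3})/27$ for $k=1$. For $k\ge2$, use
$z^2e^{-3z}\le4e^{-2}/9$ and $\int_0^1t^2z^{k-2}dz=2/(k^3-k)$.
\end{proof}

\subsection{Relations among codewords of weight 8}

We next show that most codes have few octads and few short cycles.

Call a set $T$ of $k$ octads \emph{admissible} if
$\langle T,\allone\rangle$ is a doubly even code of dimension $k+1$ with
no tetrad, and this code contains either no octad outside $T$, or exactly
one, which is the sum of two members of $T$. In the second case $T$ is
\emph{special}. Subsets of admissible sets are admissible. Let $\alpha_k$
and $\alpha_k'$ be the expected numbers of admissible and of special
$k$-subsets of $O(C)$.

For admissible $T$ and $D=\langle T,\allone\rangle$, the right side of
(\ref{eq:ext}) is at most
\[
\rho_k=\mu\bigl(1+k\kappa_8+(2^k-k-1)\kappa_{12}\bigr)
\]
if $T$ is not special, and at most $\rho_k+0.231$ if it is. Counting sets
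together with a member to be removed, we get
\begin{align*}
(k+1)\alpha_{k+1}&\le\rho_k\alpha_k+0.231\alpha_k',\\
(k-1)\alpha'_{k+1}&\le(\rho_k+0.231)\alpha'_k\qquad(k\ge2).
\end{align*}
Exactly $M=\binom84\binom{56}4=25710300$ octads meet a given octad in $4$
points. So the expected number of triangles is at most
\begin{equation}\label{eq:tri}
2^{-29}\mu M/6<0.033,
\end{equation}
and $\alpha_2'<0.1$. With $\alpha_0=1$ and $\alpha_0'=\alpha_1'=0$, the
recursions give Table~\ref{Tab:alpha}.

\begin{table}[th]
\caption{Upper bounds for $\rho_k$, $\alpha_k'$ and $\alpha_k$}
\label{Tab:alpha}
\begin{center}
{\small
\begin{tabular}{c|cccccccc}
\hline
$k$&1&2&3&4&5&6&7&8\\
\hline
$\rho_k$&4.388&4.687&5.054&5.559&6.337&7.661&10.08&\\
$\alpha'_k$&0&0.1&0.492&1.31&2.53&4.16&6.57&\\
$\alpha_k$&4.123&9.05&14.15&17.91&19.98&21.2&23.34&29.6\\
\hline
\end{tabular}}
\end{center}
\end{table}

\begin{lemma}\label{lem:tri}
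Let $N_\Delta$ be the number of triangles of $C$. Then
\[
\PP(N_\Delta\ge2)<0.00234,\qquad \EE\bigl(N_\Delta|J(3,X-3)|\bigr)<0.074,
\]
where the product is read as $0$ when $N_\Delta=0$.
\end{lemma}

\begin{proof}
We condition on $C$ containing a given triangle $\Delta$. Its members are
the pairwise unions of three disjoint $4$-sets.

The number of octads that are orthogonal to $\Delta$ and meet a given
member of $\Delta$ in $4$ points is
\[
M'=38\left(\tbinom{52}4+6\tbinom{52}2+1\right)
+32\left(4\tbinom{52}3+4\cdot52\right)=13425372.
\]
So the expected number of other triangles that share a member with
$\Delta$ is at most $\frac32\cdot2^{-28}M'<0.0751$.

Now let $v\notin\Delta$ be an octad orthogonal to $\Delta$, and let
$u\in\Delta$. Consider the average of $(-1)^{u\cdot v'}$ over the $M$
octads $v'$ meeting $v$ in $4$ points. It is the product of an average
over the $4$-subsets of $v$ and an average over the $4$-subsets of the
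complement of $v$. If $u\cap v=\emptyset$, it equals
$85178/367290<0.232$. If $\#(u\cap v)=2,4,6$, the first factor is
$-\frac17,\frac3{35},-\frac17$, respectively. Hence at most
$(1+3\cdot0.232)M/4=0.424M$ of the octads $v'$ are orthogonal to $\Delta$.
The expected number of triangles that share no member with $\Delta$ is
thus at most
\[
\tfrac16(\rho_2+0.231)\cdot2^{-27}\cdot0.424M<0.0666.
\]
By (\ref{eq:tri}),
$\EE\binom{N_\Delta}2<0.033(0.0751+0.0666)/2<0.00234$.

For the second claim, let $Y\le X-3$ be the number of octads of $C$ that
meet every member of $\Delta$ in at most $2$ points. Under the same
conditioning,
\[
\EE Y=\frac{\binom{52}8+18\binom{52}6+64\binom{52}5}{2^{28}+1}>4.788.
\]
Each such octad forms a special $3$-set with two members of $\Delta$, so
$\EE\, Y(Y-1)\le5.285\,\EE Y$. It follows that
$\EE(Y-7)^2\le49-7.715\,\EE Y<12.07$. By Lemma~\ref{lem:J}(1),
\[
|J(3,X-3)|\le0.21+(Y-7)^2/6.
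\]
The conditional expectation of the right side is less than $2.23$.
Multiplying by (\ref{eq:tri}) proves the claim.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose that $C$ has no tetrad, at most one triangle, and no thin circuit
of size less than $s$. Then every nonempty cycle other than the triangle
has size at least $s$. Every subset of $O(C)$ of size at most $s-2$ that
contains no triangle is admissible.
\end{lemma}

\begin{proof}
Let $Z$ be such a cycle. If it contains at least two members of the
triangle $\Delta$, replace it by the smaller nonempty cycle
$Z\triangle\Delta$. Now $Z$ is thin, so it contains a thin circuit. This
proves the first claim. The second follows, because an octad in
$\langle T,\allone\rangle\setminus T$ forms a cycle with some members of
$T$.
\end{proof}

\begin{lemma}\label{lem:circ}
The probability that $C$ has no tetrad, at most one triangle, and a thin
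circuit of size at most $11$ is less than $0.00266$.
\end{lemma}

\begin{proof}
Let $Z$ be a smallest thin circuit of such a code, and let $s=\#Z$. For a
$3$-subset $A$ of $Z$, the set $T=Z\setminus A$ is admissible by
Lemma~\ref{lem:short}. We say that $A$ has \emph{type} $(e,\tau)$ if $e$
of its three pairs intersect and $\tau$ points lie in all three members.
Then $f=\sigma(A)$ has weight $24-4e+4\tau$.

Fix $s$ and $\sigma(Z)$, and assign to each type a number $\omega\ge0$.
Suppose that $\sum_{A\subset Z}\omega(A)\ge L$ for every thin circuit $Z$
with this size and sum. Suppose also that, for every $T$, the sum of
$\omega(A)$ over the triples $A$ completing $T$ to such a circuit is at
most $Q$. Two applications of (\ref{eq:cond}) give
$\PP(A\subset C\mid T\subset C)\le2^{2s-65}$. So this case occurs with
probability at most
\begin{equation}\label{eq:circ}
\alpha_{s-3}\,2^{2s-65}Q/L.
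\end{equation}
Let $d_p$ be the number of members of $Z$ containing the point $p$, and
let $E$ be the number of intersecting pairs in $Z$. Then
\[
\sum_pd_p=8s,\qquad\sum_p\binom{d_p}2=2E,\qquad
\sum_p\binom{d_p}3=\sum_{A\subset Z}\tau(A).
\]

\emph{Case 1: $\sigma(Z)=\allzero$.}
Every point of a member of $Z$ lies in another member, so $s\ge5$. Given
$T$, the vector $f=\sigma(T)$ is known, and each of its points lies in a
member of $T$.

To build $A=\{v_1,v_2,v_3\}$, first choose the $\tau$ common points, which
lie in $f$, and the points in exactly two members, which lie outside $f$.
Then go through the members $u$ of $T$ in turn, and distribute among
$v_1,v_2,v_3$ the $j$ points of $u\cap f$ not yet assigned. Since
$\#(u\cap v_i)\in\{0,2\}$, each $v_i$ receives at most two of these
points, and the parity of the number it receives is prescribed. Thus
$j\le6$, and for $j=1,\ldots,6$ there are at most $1,3,6,18,30,90$ ways,
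respectively. Each of these numbers is at most $90^{j/6}$. This gives the
following bounds for the number of triples $A$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c}
\text{type}&\wt(f)&\text{bound}&\omega\ (s\ge7)\\ \hline
(0,0)&24&90^4/6<1.1\cdot10^7&3\\
(1,0)&20&\binom{44}2 90^{10/3}/2<1.6\cdot10^9&1\\
(3,2)&20&\binom{20}2 90^3/6<2.4\cdot10^7&2\\
(3,1)&16&16\binom{48}3 90^{5/2}<2.13\cdot10^{10}&1\\
(2,0)&16&\binom{48}2\binom{46}2 90^{8/3}/2<10^{11}&0\\
(3,0)&12&\binom{52}2\binom{50}2\binom{48}2 90^2/6<2.48\cdot10^{12}&0
\end{array}
\]
Only the types of a single weight can occur for a given $T$. For $s=5,6$
take $\omega=1$, $Q=2.48\cdot10^{12}$ and $L=\binom s3$.

For $s\ge7$ take $\omega$ from the last column, and $Q=2.13\cdot10^{10}$.
Let $n_v$ be the number of members of $Z$ disjoint from $v\in Z$, so that
$\sum_vn_v=s(s-1)-2E$. All $d_p$ are even, and
$\binom d3\ge\binom d2-\frac d2$ for even $d$. Hence
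\[
\sum_{A\subset Z}\omega(A)=\sum_p\binom{d_p}3+\sum_v\binom{n_v}2
\ge2E-4s+\sum_v(n_v-1)=s(s-6),
\]
and we take $L=s(s-6)$. For $s=5,\ldots,11$, the bound (\ref{eq:circ}) is
less than $10^{-5}$ times $7,20,3,5,12,36,131$, respectively. The total is
less than $0.00214$.

\emph{Case 2: $\sigma(Z)=\allone$.}
Now all $d_p$ are odd, and $s\ge8$. Take $\omega=\max(0,2-e+\tau)$. Since
$\sum_p(d_p-1)=8(s-8)$, we have for $8\le s\le11$
\begin{align*}
\sum_{A\subset Z}\omega(A)&\ge2\binom s3-(s-2)E+\sum_p\binom{d_p}3\\
&=2\binom s3+\sum_p(d_p-1)\Bigl(\frac{d_p^2}6-\frac{(3s-2)d_p}{12}\Bigr)\\
&\ge2\binom s3-\frac{(s-8)(3s-2)^2}{12}>89.
\end{align*}
Given $T$, the vector $f=\sigma(T)+\allone$ is known. There are at most
$24!/(6\cdot8!^3)<1.6\cdot10^9$ triples of type $(0,0)$, and at most
$\binom{20}2 18!/(6\cdot6!^3)<5.5\cdot10^8$ of type $(3,2)$.

For type $(1,0)$, there are $20!/(2\cdot6!^2\,8!)=58198140$ ways to split
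$f$. It remains to choose the two points $p,p'\notin f$ shared by the
intersecting members $v_1,v_2$. Once $p$ is chosen, the orthogonality of
$v_1$ to $T$ determines which members of $T$ contain $p'$. At least one
does, because $p'\in\sigma(T)$. So there are at most $44\cdot8/2=176$
pairs $\{p,p'\}$, and fewer than $1.025\cdot10^{10}$ triples.

We may therefore take $Q=1.08\cdot10^{10}$ and $L=89$. The sum of
(\ref{eq:circ}) over $8\le s\le11$ is less than $0.00052$.
\end{proof}

\subsection{Minimum weight 12}

\begin{proposition}\label{prop:P}
We have $0.0047<P<0.053$. Hence the sum of $1/\#\Aut(C)$ over the
equivalence classes of extremal codes in $\cC$ lies between
$1.68\cdot10^{49}$ and $1.9\cdot10^{50}$.
\end{proposition}

\begin{proof}
Call $C$ \emph{regular} if it has no tetrad, at most one triangle, and no
thin circuit of size at most $11$. Let $U$ be the number of admissible
$6$-subsets of $O(C)$, so that $\EE U\le21.2$. Put
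$V=0.24+N_\Delta|J(3,X-3)|$, so that $\EE V<0.314$ by
Lemma~\ref{lem:tri}. We claim that every regular code satisfies
\begin{equation}\label{eq:reg}
-V-\frac{18.4}{1716}\,U\le R(C)\le V+\frac{17.7}{924}\,U.
\end{equation}
By Lemma~\ref{lem:short}, $U\ge\binom X6-\binom{X-3}3$ for $X\ge6$, and
$U=\binom X6$ if there is no triangle. If $X\ge15$, then $U\ge4785$, and
(\ref{eq:reg}) follows from Lemma~\ref{lem:rough}.

Suppose that $X\le14$. Every nonempty cycle other than the triangle has
size $12$, $13$ or $14$. At most one of these cycles has even size and at
most one has odd size, since otherwise there would be a cycle of size $2$
or $4$. If such a cycle is all of $O(C)$, then there is no triangle, as
its complement would be a cycle of size $9$, $10$ or $11$. In that case
$U=924,1716,3003$ for $X=12,13,14$, respectively. If such a cycle is a
proper subset of $O(C)$, then $X\ge13$ and $U\ge1596$. In all cases
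(\ref{eq:reg}) follows from Lemmas~\ref{lem:fine} and~\ref{lem:J}(2).

The probability that $C$ has a tetrad is less than
$2^{-30}\binom{64}4<0.0006$. By Lemmas~\ref{lem:tri} and~\ref{lem:circ},
the probability that $C$ has no tetrad and is not regular is less than
$0.005$. Lemma~\ref{lem:rough} applies to both kinds of codes. Together
with (\ref{eq:reg}), it gives
\begin{align*}
\EE R&>-0.314-0.228-0.005\cdot48-0.0006\cdot57>-0.817,\\
\EE R&<0.314+0.407+0.005\cdot57+0.0006\cdot65=1.045.
\end{align*}
The bounds on $P$ follow from (\ref{eq:main}). The sum in the statement
equals $P\cdot\#\cC/64!$.
\end{proof}

This proves the lower bound for $N_{12}(64)$ in Theorem~\ref{thm:main}.

\section{Automorphism groups}

To deduce the rest of the theorem, we bound the number of classes with a
nontrivial automorphism.

\begin{proposition}\label{prop:aut}
Fewer than $3\cdot10^{48}$ inequivalent extremal codes in $\cC$ have a
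nontrivial automorphism group.
\end{proposition}

\begin{proof}
Let $C\in\cC$ be extremal. Suppose first that $C$ has an automorphism of
odd prime order $p$, with $c$ cycles of length $p$ and $f$ fixed points.
By \cite{Huffman,Yo}, $C=F\oplus K$, where:
\begin{itemize}
\item the fixed subcode $F$ becomes a self-dual code of length $c+f$ when
each cycle is contracted to one coordinate;
\item $K$ consists of the codewords that vanish on the fixed points and
have even weight on each cycle. It has binary dimension $k=(p-1)c/2$, and
it is a self-dual code of length $c$ over
$\mathcal R=\FF_2[x]/(1+x+\cdots+x^{p-1})$ for the form
$\sum_ia_i(x)b_i(x^{-1})$.
\end{itemize}
For $p=3$ we have $\mathcal R=\FF_4$, and $c$ is even.

We claim that $k\ge12$. As a binary code, $K$ has length $2k+c\le3k$ and
minimum weight at least $12$. So $k\ge4$, and the Griesmer bound gives
$2k+c\ge k+19$. If $k\le11$, this forces $p=3$ and $c=10$. Then $K$ is a
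$[10,5,\ge6]$ code over $\FF_4$, contrary to the Griesmer bound. This
proves the claim, and so $c+f=64-2k\le40$.

There are fewer than $2^{33}$ inequivalent self-dual codes of length $40$
\cite{BDM}. The same holds for smaller lengths, by taking direct sums with
$\{00,11\}$. So there are fewer than $2^{33}\binom{c+f}c$ choices for $F$,
up to permutations of the cycles and of the fixed points.

The ring $\mathcal R$ is a product of at most six fields. A field $\FF_q$
that is stable under $x\mapsto x^{-1}$ contributes to the number of codes
$K$ at most the number of Hermitian self-dual codes,
$\prod_{i=0}^{c/2-1}(q^{i+1/2}+1)<2q^{c^2/8}$ (see \cite{RS}). Two fields
$\FF_q$ that are interchanged have $q\ge8$, and together contribute the
number of subspaces of $\FF_q^c$, which is less than $2q^{c^2/4}$. Hence a
pair $(p,c)$ accounts for fewer than
\[
2^{39}\binom{c+f}c2^{(p-1)c^2/8}
\]
classes. The factor after $2^{39}$ is less than $2^{114}$ for
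$(p,c)=(3,20)$. It is at most $2^{64-2c+c^2/4}\le2^{109}$ for $p=3$ and
$12\le c\le18$, and at most $2^{40+72}$ for $p\ge5$. There are fewer than
$2^7$ pairs $(p,c)$, so fewer than $2^{160}$ classes arise in total.

It remains to treat the case where $\Aut(C)$ is a nontrivial $2$-group.
Fix an involution with $c$ transpositions and $2l$ fixed points, where
$l=32-c$, and write it as $(x,x',y)\mapsto(x',x,y)$. Suppose that it
preserves $C$. Then
\[
A=\{x+x'\mid(x,x',y)\in C\}
\]
is self-orthogonal, and $(x,x,\allzero)\in C$ if and only if
$x\in A^\perp$. So $A^\perp$ is an even code of length $c$, dimension at
least $c/2$ and minimum weight at least $6$. It follows that
$\allone\in A$ and that $c$ is even. The sphere-packing bound for a
punctured code of $A^\perp$ gives $2^{c/2-1}\ge c+\binom{c-1}2$, and hence
$c\ge16$.

Let $\dim A=j+1$, so that $j\le15-l/2$. The fixed subcode $F$ has
dimension $31-j$. Its projection $B$ to the fixed points is
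self-orthogonal of dimension $31-j-\dim A^\perp=l$, hence self-dual. The
code $F$ is determined by $A$, $B$ and the linear map
$B\to\FF_2^c/A^\perp$ that sends $y$ to $x+A^\perp$ for $(x,x,y)\in F$. We
count the choices as follows.
\begin{itemize}
\item There are
$\prod_{i=1}^j(2^{c-2i}-1)/(2^i-1)<3.5\cdot2^{jc-3j(j+1)/2}$ codes $A$.
\item There are $\prod_{i=1}^{l-1}(2^i+1)<2.4\cdot2^{l(l-1)/2}$ codes $B$.
\item There are at most $2^{jl}$ maps, since $\wt(x)\equiv\wt(y)/2\pmod2$.
\item By (\ref{eq:mass}), $F$ lies in fewer than $5\cdot2^{j(j+1)/2}$
members of $\cC$.
\end{itemize}
The product is less than $42\cdot2^{j(31-j)+l(l-1)/2}$, and its sum over
$j$ is less than $2^{246-l+l^2/4}$. There are $64!/((2l)!\,2^cc!)$
involutions of this type. So the sum of $1/\#\Aut(C)$ over the extremal
classes with an involution is at most
\[
\sum_{l=0,2,\ldots,16}\frac{2^{214+l^2/4}}{(2l)!\,(32-l)!}<2^{117}.
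\]

If $\Aut(C)$ is a $2$-group, each nonidentity element has an involution as
a power. It therefore fixes an even number of points, at most $32$. We now
use an argument of Blichfeldt \cite{Bl}. If $\theta$ is the permutation
character, then the virtual character $\prod_{l=0}^{16}(\theta-2l)$
vanishes outside the identity. Hence $\#\Aut(C)$ divides
$\prod_{l=0}^{16}(64-2l)$, whose $2$-part is $2^{37}$. So fewer than
$2^{154}$ classes arise in this case. Finally,
$2^{160}+2^{154}<3\cdot10^{48}$.
\end{proof}

Let $N'$ and $N''$ be the numbers of extremal classes with trivial and
with nontrivial automorphism group. Proposition~\ref{prop:P} gives
$N'<1.9\cdot10^{50}$ and $N'+N''>1.68\cdot10^{49}$, and
Proposition~\ref{prop:aut} gives $N''<3\cdot10^{48}$. Hence $N'>10^{49}$
and $N'+N''<2\cdot10^{50}$. This completes the proof of
Theorem~\ref{thm:main}.

\section{Extremal codes of lengths 40 and 56}\label{Sec:other}

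The main term of $P$ in (\ref{eq:main}) is $1/\Lambda=0.0258\ldots$. The
same expression can be formed at other lengths.

\begin{remark}
At length $40$, with tetrads in place of octads, $\mu$ and $\kappa_8$
become $91390/2^{18}$ and $33982/91390$. The main term is then
$0.720\ldots$. The exact proportion of extremal codes, known from
\cite{BHM,King}, is $0.719\ldots$.
\end{remark}

\begin{remark}
At length $56$ a code has about $21$ octads on average, and the main term
is about $10^{-7}$. Our error estimates are far too weak for this, and the
order of magnitude of the number of extremal codes of length $56$ remains
open.
\end{remark}

\end{document}
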